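# Weak Solutions for the Compressible Primitive Equations with Non-Degenerate and Anisotropic Viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of global finite-energy weak solutions for the three-dimensional compressible primitive equations without gravity, with pressure $\rho^\gamma$, $\gamma>2$, and arbitrarily large data that may contain vacuum. The viscosities may be constant, or anisotropic and height-dependent, with no smallness condition. To our knowledge, all earlier large-data results in three dimensions require viscosities that vanish with the density. The main ingredient is the comparison between the pressure defect and the viscous dissipation introduced by Bresch and Burtea.

## 1. Introduction

The compressible primitive equations describe a thin layer of fluid in hydrostatic balance. In the absence of gravity they read

$$
\begin{cases}
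\partial_t\rho+\operatorname{div}(\rho v)+\partial_z(\rho w)=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\partial_z(\rho w v)+\nabla\rho^\gamma=\mathcal A_zv+\partial_z(\kappa\,\partial_zv),\\
\partial_z\rho^\gamma=0.
\end{cases}\tag{1.1}
$$

Here $(x,z)\in\Omega=\mathbb T^2\times(0,1)$, $\rho\ge0$ is the density, $v\in\mathbb R^2$ is the horizontal velocity and $w$ is the vertical one. The operators $\nabla,\operatorname{div},\Delta$ act on $x$ only, and

$$(\mathcal A_zv)_i=A_{ij}^{kl}(z)\,\partial_k\partial_lv_j .$$

The classical case is $\mathcal A_z=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ with constant $\mu,\lambda,\kappa$. We impose $w=0$ on both lids, $v=0$ on a union $\Gamma_D$ of zero, one or two lids, and $\partial_zv=0$ on the remaining ones.

There is no evolution equation for $w$. Set

$$U=\int_0^1v\,dz,\qquad V=\int_0^z(v-U)\,dz'.$$

Since $\rho$ does not depend on $z$, the first equation and the boundary condition on $w$ amount to

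$$\partial_t\rho+\operatorname{div}(\rho U)=0,\qquad \rho w=-\operatorname{div}(\rho V).\tag{1.2}$$

The vertical velocity therefore costs one derivative of the density. The known weak solutions obtain this derivative from viscosities proportional to $\rho$. With constant viscosities no such estimate is available, and the existence of large-data weak solutions has, as far as we know, remained open.

We assume the following hypothesis **(H)**:

- The adiabatic exponent satisfies $\gamma>2$.
- The coefficients $A_{ij}^{kl}$ and $\kappa$ belong to $C^2([0,1])$ and, for some $\alpha>0$,
$$\kappa\ge\alpha,\qquad A_{ij}^{kl}(z)\xi_k\xi_l\zeta_i\zeta_j\ge\alpha|\xi|^2|\zeta|^2\quad(\xi,\zeta\in\mathbb R^2).$$
- The initial density $\rho_0\ge0$ has positive mass, $m_0=0$ on $\{\rho_0=0\}$, and
$$\mathcal E_0=\int_\Omega\Big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)<\infty .$$

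Fix $T>0$. We write $Q=(0,T)\times\mathbb T^2$, $\gamma'=\gamma/(\gamma-1)$, $(a\otimes b):\nabla\varphi=a_ib_k\partial_k\varphi_i$, and

$$\mathfrak a(v,\varphi)=\int_\Omega\big(A_{ij}^{kl}\partial_lv_j\,\partial_k\varphi_i+\kappa\,\partial_zv\cdot\partial_z\varphi\big).$$

**Definition 1.1.** A finite-energy weak solution is a pair $(\rho,v)$ with
$$0\le\rho\in L^\infty_tL^\gamma(\mathbb T^2),\qquad v\in L^2_tH^1(\Omega),\qquad v|_{\Gamma_D}=0,\qquad \sqrt\rho\,v\in L^\infty_tL^2(\Omega),$$
such that the following hold.

1. The first equation of (1.2) holds in distributions with initial value $\rho_0$.
2. For all $\varphi\in C^2_c([0,T)\times\overline\Omega)^2$ vanishing on $\Gamma_D$,
$$\int_0^T\!\!\int_\Omega\Big[\rho v\cdot\partial_t\varphi+\rho v\otimes v:\nabla\varphi+\rho V\cdot\nabla(v\cdot\partial_z\varphi)+\rho^\gamma\operatorname{div}\varphi\Big]-\int_0^T\mathfrak a(v,\varphi)=-\int_\Omega m_0\cdot\varphi(0).\tag{1.3}$$
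3. For a.e. $t$,
$$\int_\Omega\Big(\frac{\rho|v|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)+\int_0^t\mathfrak a(v,v)\le\mathcal E_0.\tag{1.4}$$

The third term of (1.3) is the usual term $\rho w\,v\cdot\partial_z\varphi$, written by means of (1.2). It makes sense because $\rho V\in L^2$, see (2.3). Our main result is the following.

**Theorem 1.** *Assume (H). For every $T>0$, system (1.1) has a finite-energy weak solution, and $\rho\in L^{\gamma+1}(Q)$.*

Although $\rho w$ is only a distribution, these solutions agree with classical ones.

**Theorem 2.** *Assume (H), and let $(\varrho,u)\in C^2([0,T]\times\overline\Omega)$ be a classical solution with $\varrho>0$. Every finite-energy weak solution with the same data coincides with $(\varrho,u)$.*

**Remark 1.1.** The range $\gamma\le2$ is not covered: there the energy no longer gives $\rho V\in L^2$. We do not treat gravity either. Periodicity is assumed only in the horizontal directions.

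The proof starts from an idea of Bresch and Burtea [2, 3]. For anisotropic Stokes and stationary Navier–Stokes flows they studied the pressure defect $\delta=\overline{\rho^\gamma}-\rho^\gamma$. It obeys a transport equation whose source is a defect of dissipation, and this source has a sign whatever the anisotropy. The remaining term $\delta\operatorname{div}u$ is removed by renormalizing $\delta$.

Two difficulties are new here. The local energy identity used in [3] is not available, and the vertical shear creates a stress that oscillates with the density. We show nevertheless that, in a truncated sense,

$$\partial_t\delta+\operatorname{div}(\delta U)+(\gamma-1)\delta\operatorname{div}U\le C\big(\rho E+E^{\gamma'}\big)\delta,\qquad E=\int_0^1|v|^2dz.\tag{1.5}$$

The coefficient on the right is integrable against $\rho\,dx\,dt$, which is enough to force $\delta=0$.

Section 2 recalls earlier work and collects the consequences of the energy bound. Section 3 proves a nonlinear weak stability theorem, which is the core of the paper. Section 4 constructs approximate solutions, and Section 5 proves Theorems 1 and 2. Analytic tools are gathered in the Appendix.

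## 2. Existing results and consequences of the energy bound

*Existing results.* The mathematical study of the primitive equations began with Lions, Temam and Wang [16]. In the incompressible case, Cao and Titi [6] proved global regularity. For the compressible system with one horizontal dimension, global solutions are due to Gatapov and Kazhikhov [13] and to Ersoy and Ngom [8].

In three dimensions, weak stability was studied by Ersoy, Ngom and Sy [9]. Global weak solutions were constructed by Liu and Titi [17] and by Wang, Dou and Jiu [22]. These three works use degenerate viscosities and the Bresch–Desjardins entropy [4]. For constant viscosities, Liu and Titi [18] proved local well-posedness. Gao, Nečasová and Tang [12] proved weak–strong uniqueness for a class of weak solutions whose existence they did not establish.

For the barotropic Navier–Stokes system, the theory of Lions [15] and Feireisl [10] rests on the effective viscous flux. Bresch and Jabin [5] reached small anisotropy by means of transported weights, and our logarithmic renormalization is a qualitative relative of those weights. The range of pressure exponents has recently been extended in [14, 19, 23]. As in [19, 23], we use Young-measure variances as majorants. None of these works allows a velocity component that is only a distribution.

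*Consequences of the energy bound.* By Plancherel's theorem, $\mathfrak a(v,v)\ge\alpha\|\nabla_{x,z}v\|_2^2$. Poincaré's inequality then gives

$$\|v\|_{H^1(\Omega)}^2\le C\Big(\mathfrak a(v,v)+\int_\Omega\rho|v|^2\Big),\tag{2.1}$$

where $C$ depends on $\|\rho\|_2$ and on a lower bound for the mass. Hence (1.4) yields

$$\|\rho\|_{L^\infty_tL^\gamma}+\|\sqrt\rho\,v\|_{L^\infty_tL^2}+\|v\|_{L^2_tH^1}\le C.\tag{2.2}$$

Let $|v|_*=\|v\|_{L^2(0,1)}$, a function of $(t,x)$. We have $|U|,|V|\le|v|_*$ and, for $2\le q<\infty$,
$$\big\||v|_*\big\|_{L^q_x}\le\|v\|_{L^2_zL^q_x}\le C_q\|v\|_{H^1}.$$
So $\rho|v|_*$ is bounded in $L^\infty_tL^{4/3}_x$ and in $L^2_tL^a_x$ for $2<a<\gamma$. By interpolation,

$$\rho|v|_*\ \text{ is bounded in }L^b(Q)\ \text{ for some }b>2.\tag{2.3}$$

With $1/b_1=1/b+1/2<1$, and since $\gamma'<2$, Hölder's inequality gives the bounds

$$\rho v\otimes v,\ \ \rho v\otimes V\in L^{b_1}_tL^1_zL^{\gamma'}_x,\qquad \rho V\cdot\nabla v\in L^{b_1}_tL^1(\Omega).\tag{2.4}$$

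Since $V$ vanishes on both lids, Hardy's inequality gives

$$\int_0^1\frac{|v|\,|V|}{z(1-z)}\,dz\le C|v|_*^2.\tag{2.5}$$

Let $X_N$ be the space of vector fields vanishing on $\Gamma_D$ that are trigonometric polynomials in $x$ and polynomials in $z$, of degree at most $N$.

**Lemma 2.1.** *Let $(\rho^n,v^n)$ satisfy (2.2) and converge weakly to $(\rho,v)$. Assume that $\partial_t\rho^n$ is bounded in $L^2_tH^{-1}_x$. Assume also that, for each $\varphi\in\bigcup_NX_N$, $\frac d{dt}\int_\Omega\rho^nv^n\cdot\varphi$ is bounded in $L^1(0,T)$ for large $n$. Then*

$$\rho^n\to\rho\ \text{ in }L^2_tH^{-1}_x,\qquad \rho^n|v^n-v|_*\to0\ \text{ in }L^2(Q).\tag{2.6}$$

*If moreover $\rho^n\to\rho$ in $L^1(Q)$, then $\rho^nv^n\to\rho v$ and $\rho^nV^n\to\rho V$ in $L^2$, and the first three terms of (1.3) pass to the limit.*

*Proof.* The first convergence is the Aubin–Lions–Simon lemma. It implies $\rho^nv^n\rightharpoonup\rho v$ in $L^2$.

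The $L^2$-projection of $\rho^nv^n$ on $X_N$ converges strongly for each $N$. The complementary projection of $v^n$ is small in $L^2$ as $N\to\infty$, uniformly in $n$, by Rellich's theorem. Thus $\iint\rho^n|v^n|^2\to\iint\rho|v|^2$. Expanding the square gives $\iint\rho^n|v^n-v|^2\to0$, and so $\rho^n|v^n-v|_*\to0$ in $L^1(Q)$.

The squares of $\rho^n|v^n|_*$ are equi-integrable by (2.3). Those of $\rho^n|v|_*$ are equi-integrable because $\gamma>2$ and $|v|_*\in L^2_tL^q_x$ for all finite $q$. Vitali's theorem gives the remaining claims. ∎

## 3. Nonlinear weak stability

We treat exact and approximate solutions together. For $\varepsilon\ge0$, an *$\varepsilon$-solution* is a pair in the classes of Definition 1.1, with $\sqrt\varepsilon\,\nabla\rho\in L^2(Q)$, that satisfies

$$\partial_t\rho+\operatorname{div}(\rho U)=\varepsilon\Delta\rho\tag{3.1}$$

and (1.3) with $\rho v\otimes v$ replaced by $v\otimes(\rho v-\varepsilon\nabla\rho)$.

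**Theorem 3.** *Assume (H) and let $0\le\varepsilon_n\to0$. Let $(\rho^n,v^n)$ be $\varepsilon_n$-solutions that satisfy (2.2) and $\varepsilon_n\|\nabla\rho^n\|_{L^2(Q)}^2\le C$ uniformly. Suppose that their data converge to $(\rho_0,m_0)$ in $L^\gamma\times L^1$. Then, along a subsequence,*

$$\rho^n\to\rho\ \text{ in }L^q(Q)\ \ (q<\gamma+1),\qquad v^n\rightharpoonup v\ \text{ in }L^2_tH^1,\qquad\rho^nv^n\to\rho v\ \text{ in }L^2 .$$

*The limit satisfies (1.2)–(1.3), and $\rho\in L^{\gamma+1}(Q)$.*

We extract subsequences without notice, and a bar denotes a weak limit. Lemma 2.1 applies, so the weak limit $(\rho,v)$ satisfies the continuity equation. The task is to prove that $\rho^n$ converges strongly.

### 3.1. A scalar form of the momentum equation

Let $\chi\in C_c^\infty(0,1)$ and $B_z=\chi(z)C_z$, where $C_z$ is one of two multipliers of order $-1$:

$$\text{(I)}\ \ C_z=\nabla\Delta^{-1},\qquad\qquad\text{(II)}\ \ C_z=(\mathcal A_z^*)^{-1}\nabla .$$

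Write $B_z'=\partial_zB_z$. Testing the momentum equation with $B_zf$, for arbitrary $f\in C_c^\infty(Q)$, gives for any $\varepsilon$-solution

$$\partial_t\phi+\mathcal Sv=\mathcal M\rho^\gamma+\mathcal N(\rho,v)+r_1+r_2,\tag{3.2}$$

where

$$
\begin{aligned}
&\phi=\int_0^1B_z^*(\rho v)\,dz,\qquad \mathcal Sv=\int_0^1(\nabla B_z)^*(A\nabla v)\,dz,\qquad\mathcal M=\int_0^1\operatorname{div}B_z\,dz,\\
&\mathcal N(\rho,v)=\int_0^1\big[(\nabla B_z)^*(\rho v\otimes v)+(\nabla B_z')^*(\rho v\otimes V)\big]dz,\\
&r_1=\int_0^1(B_z')^*(\rho V\cdot\nabla v-\kappa\partial_zv)\,dz,\qquad r_2=-\varepsilon\int_0^1(\nabla B_z)^*(v\otimes\nabla\rho)\,dz .
\end{aligned}
$$

By (2.3), (2.4) and the multiplier bounds of the Appendix, we have uniformly in $n$, for some $\vartheta>0$,

$$
\begin{gathered}
\phi\in L^\infty_tL^{\gamma'}_x\cap L^2_tH^1_x,\qquad\mathcal Sv\in L^2(Q),\qquad\mathcal N\in L^{b_1}_tL^{\gamma'}_x,\\
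r_1\in L^{b_1}_tW^{\vartheta,\gamma'}_x,\qquad\|r_2\|_{L^1_tL^{\gamma'}_x}\le C\sqrt{\varepsilon}.
\end{gathered}\tag{3.3}
$$

In case (I) we fix $\chi$ with $\int\chi=1$, so that $\mathcal Mf=f-\int_{\mathbb T^2}f$.

In case (II) we use a sequence $\chi_j$ with
$$0\le\chi_j\le1,\qquad \chi_j\to1\ \text{a.e.},\qquad\int\chi_j\ge\tfrac12,\qquad|\chi_j'|\le \frac C{z(1-z)}.$$
Then $\mathcal Sv=\operatorname{div}\int_0^1\chi_jv\,dz$, and $\mathcal M$ has the real even symbol

$$\int_0^1\chi_j(z)\,\xi\cdot A(z,\xi)^{-1}\xi\,dz\in[c,C],\qquad A(z,\xi)_{ab}=A_{ab}^{kl}(z)\xi_k\xi_l .\tag{3.4}$$

By (H), the constant $c$ is positive and independent of $j$. This positivity is the dissipation property that replaces isotropy.

**Proposition 3.1.** *The sequence $\rho^n$ is bounded in $L^{\gamma+1}(Q)$.*

*Proof.* We drop the index $n$. In case (I), multiply (3.2) by $\theta(t)\rho_\eta$, where $\rho_\eta$ is a spatial mollification and $0\le\theta\le1$ is a cutoff with $\|\theta'\|_1\le2$. By (3.1),

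$$\iint\theta\rho_\eta\,\partial_t\phi=-\iint\theta'\rho_\eta\phi-\iint\theta\,(\rho U-\varepsilon\nabla\rho)_\eta\cdot\nabla\phi .$$

This is bounded by (2.3) and (3.3). The terms $\mathcal Sv$, $\mathcal N$, $r_1$, $r_2$ and $\int_{\mathbb T^2}\rho^\gamma$ are bounded in $L^1_tL^{\gamma'}_x$, and $\rho_\eta$ is bounded in $L^\infty_tL^\gamma_x$. Hence $\iint\theta\rho_\eta\rho^\gamma\le C$, and Fatou's lemma concludes. ∎

### 3.2. What remains of the effective flux

For $f\in C^2$ with $f'$ compactly supported, the commutator lemma (see the Appendix) gives

$$\partial_tf(\rho^n)+\operatorname{div}\big(f(\rho^n)U^n-\varepsilon_n\nabla f(\rho^n)\big)=\big(f-\rho^nf'\big)\operatorname{div}U^n-\varepsilon_nf''|\nabla\rho^n|^2 .\tag{3.5}$$

The right-hand side is bounded in $L^1(Q)$. Consequently

$$f(\rho^n)\to\overline{f(\rho)}\quad\text{in }L^2_tH^{-1}_x .\tag{3.6}$$

By uniform approximation, (3.6) also holds for the truncations $P_k=\min(P,k)$ of $P(s)=s^\gamma$.

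Using the limit velocity $v$, define the linear operator

$$\mathcal Kc=\mathcal N(c,v)+U\cdot\nabla\int_0^1B_z^*(cv)\,dz .$$

**Proposition 3.2.** *In both cases (I) and (II), for every $k$,*

$$P_k(\rho^n)\Big[\mathcal S(v^n-v)-\mathcal M\big((\rho^n)^\gamma-\overline{\rho^\gamma}\big)-\mathcal K(\rho^n-\rho)\Big]\to0\quad\text{in }\mathcal D'(Q).\tag{3.7}$$

*Proof.* The bracket is bounded in $L^1(Q)$. We may therefore replace $P_k$ by a function $f$ as in (3.5) with $f(0)=0$. Put $f^n=f(\rho^n)$ and $\psi^n=\phi^n-\phi$.

By (3.2), (3.3) and Proposition 3.1, $\partial_t\psi^n$ is equi-integrable and $\psi^n\to0$ in $L^1(Q)$. Since $|f^n|\le C\rho^n$, the products $f^nU^n\cdot\nabla\psi^n$ are equi-integrable by (2.3).

Let $\theta\in C_c^\infty(Q)$ and let $T_\tau$ be the truncation at heights $\pm\tau$. In the spirit of [1], we test (3.5) with $\theta\,T_\tau(\psi^n)$. This is legitimate by mollification, because the test function is bounded, lies in $L^2_tH^1_x$ and has its time derivative in $L^1$. We obtain

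$$\Big|\iint_{\{|\psi^n|<\tau\}}\theta f^n\big(\partial_t\psi^n+U^n\cdot\nabla\psi^n\big)\Big|\le C\big(\tau+\sqrt{\varepsilon_n}\big).$$

The measure of $\{|\psi^n|\ge\tau\}$ tends to zero. Letting $n\to\infty$ and then $\tau\to0$ gives

$$\iint\theta f^n\big(\partial_t\psi^n+U^n\cdot\nabla\psi^n\big)\to0.\tag{3.8}$$

We now compute $\partial_t\psi^n$ by subtracting from (3.2) its weak limit. The term $r_2^n$ tends to zero. The term $r_1^n-\overline{r_1}$ does not contribute, by (3.3) and (3.6). Finally, (2.6) shows that

$$\mathcal N(\rho^n,v^n)-\mathcal N(\rho^n,v)\to0\ \text{ in }L^1,\qquad f^n(U^n-U)\to0\ \text{ in }L^2,$$

$$\nabla\psi^n-\nabla\int_0^1B_z^*\big((\rho^n-\rho)v\big)dz\to0\ \text{ in }L^2 .$$

Inserting these in (3.8) gives (3.7). ∎

For isotropic Navier–Stokes flows, $\mathcal M$ is a constant, $\mathcal K$ is absent, and (3.7) is Lions's identity. Here $\mathcal K$ survives because the layers do not move with the mean velocity. Its symbol happens to be non-negative for constant isotropic viscosities and $\chi=1$, but it has no evident sign in general. The operator $\mathcal M$ is nonlocal as well. Following [2, 3], we therefore pair the equation with the pressure itself, so that $\mathcal M$ appears as a positive quadratic form.

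Let $\nu_{t,x}(ds)$ be the Young measure of $\rho^n$. Write

$$\langle F\rangle=\int F\,d\nu_{t,x},\qquad [F]_q=\big\langle|F-\langle F\rangle|^q\big\rangle^{1/q}.$$

Thus $\langle s\rangle=\rho$, and $\langle s^{\gamma+1}\rangle<\infty$ a.e. Set $E=|v|_*^2$ and

$$\Lambda_k=\overline{P_k(\rho)\operatorname{div}U}-\langle P_k\rangle\operatorname{div}U .$$

Let $D\in L^1(Q)$ be the sum of the second moments of the Young measures of $\operatorname{div}U^n$ and of $\mathcal Sv^n$ in case (I). Jensen's and the Cauchy–Schwarz inequalities give

$$|\operatorname{div}U|\le\sqrt D,\qquad|\Lambda_k|\le[P_k]_2\sqrt D.\tag{3.9}$$

**Proposition 3.3.** *Let $\Pi_{k,l}=[P_l]_2[s]_2+[P_k-P_l]_{\gamma'}[s]_\gamma$. Almost everywhere, for all integers $k$ and all $l\in[0,k]$,*

$$[P_k]_2^2\le[P_k]_2\sqrt D+CE\,\Pi_{k,l},\tag{3.10}$$

$$\Lambda_k\ge c[P_k]_2^2-C[P_k]_2[P-P_k]_2-CE\,\Pi_{k,l}.\tag{3.11}$$

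*In particular $[P]_2<\infty$ a.e.*

*Proof.* Each term in the bracket of (3.7) tends weakly to zero. We may thus replace $P_k(\rho^n)$ by $P_k(\rho^n)-\langle P_k\rangle$.

*The term $\mathcal K$.* By Lemma A.2(i), the velocity factors can be moved outside the multipliers, with an error that tends to zero in $L^1$. Then $\mathcal K(\rho^n-\rho)$ becomes an integral in $z$ of multipliers of order zero applied to $\rho^n-\rho$. Their coefficients are bounded by
$$C\big(|v|^2+|U||v|+(1+|\chi'|)|v||V|\big).$$
By (2.5), the integral of this quantity in $z$ is at most $CE$, uniformly in $j$.

Split $P_k=P_l+(P_k-P_l)$. Apply Lemma A.2(ii) at fixed $z$, with $q=2$ for the first piece and $q=\gamma'$ for the second, and then use Fatou's lemma in $z$. The contribution of $\mathcal K$ is at most $CE\,\Pi_{k,l}$ in absolute value. This holds for rational $l$, and hence for all $l$ by continuity.

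*Case (I).* The spatial mean of the pressure does not contribute, by (3.6). The term $\mathcal M$ therefore gives $\langle P_kP\rangle-\langle P_k\rangle\langle P\rangle$. This is at least $[P_k]_2^2$, because $P_k$ and $P-P_k$ are both nondecreasing. The term $\mathcal S$ gives at most $[P_k]_2\sqrt D$, which proves (3.10). Taking $l=k$ yields $[P_k]_2\le\sqrt D+CE[s]_2$ for all $k$, so $[P]_2<\infty$.

*Case (II).* For $m>k$, write $P=P_k+(P_m-P_k)+(P-P_m)$ in the term $\mathcal M$.

- By (3.4) and Lemma A.2(iii), the first piece contributes at least $c[P_k]_2^2$.
- By Lemma A.2(ii), the second is bounded by $C[P_k]_2[P_m-P_k]_2\le C[P_k]_2[P-P_k]_2$.
- The third is bounded by $Ck[P-P_m]_q$ with $q=1+\frac1{2\gamma}$, and this tends to zero a.e. as $m\to\infty$.

Finally, $\|\operatorname{div}U^n-\mathcal Sv^n\|_{L^2(Q)}\le C\|1-\chi_j\|_2$. So the contribution of $\mathcal S$ tends to $\Lambda_k$ in $L^2(Q)$ as $j\to\infty$. This proves (3.11). ∎

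### 3.3. Identification of the pressure

Let $s_k=k^{1/\gamma}$. Let $H_k$ be the convex $C^1$ function that equals $s^\gamma$ on $[0,s_k]$ and is affine on $[s_k,\infty)$. It satisfies $sH_k'-H_k=(\gamma-1)P_k$. Define

$$\delta=\langle P\rangle-\rho^\gamma,\qquad\delta_k=\langle H_k\rangle-H_k(\rho).$$

Then $0\le\delta_k\le C_k\rho$ and $\delta_k\to\delta$ a.e. The next statement is the precise form of (1.5).

**Proposition 3.4.** *There exist $g\ge0$ with $\rho g\in L^1(Q)$, and functions $e_k\to0$ a.e. with $0\le e_k\le C(D+\rho^\gamma\sqrt D)$, such that*

$$\partial_t\delta_k+\operatorname{div}(\delta_kU)\le R_k\le g\,\delta_k+e_k,\qquad\delta_k|_{t=0}=0,\tag{3.12}$$

*for some $R_k\in L^2(Q)$.*

*Proof. Step 1: the equation.* Up to a linear function, $H_k$ is a limit of convex functions admissible in (3.5). We discard the last term of (3.5), pass to the limit using (2.6), and subtract the renormalized equation for $H_k(\rho)$. Since the initial densities converge strongly, we obtain the first inequality with zero initial value and

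$$R_k=-(\gamma-1)\Big[\Lambda_k+\big(\langle P_k\rangle-P_k(\rho)\big)\operatorname{div}U\Big].$$

Where $\rho=0$, the measure $\nu$ is the Dirac mass at $0$ and $R_k=0$. We work from now on at a point where $\rho>0$.

*Step 2: the limit of $R_k$.* For $\gamma\ge2$,

$$s^\gamma-\rho^\gamma-\gamma\rho^{\gamma-1}(s-\rho)\simeq(s+\rho)^{\gamma-2}(s-\rho)^2.\tag{3.13}$$

It follows that

$$\rho^{\gamma-2}[s]_2^2+[s]_\gamma^\gamma+\langle P\mathbf 1_{s>2\rho}\rangle\le C\delta .$$

Markov's inequality gives $\nu(s\le3\rho/2)\ge1/3$. From $2[P]_2^2=\iint(P(s)-P(s'))^2d\nu\,d\nu$ we deduce

$$\langle P^2\mathbf 1_{s>2\rho}\rangle\le C[P]_2^2.\tag{3.14}$$

Choose $l=(2\rho)^\gamma$. Then $[P_l]_2\le C\rho^{\gamma-1}[s]_2$. Interpolation between $L^1(\nu)$ and $L^2(\nu)$ gives $[P_k-P_l]_{\gamma'}\le C\delta^{1-2/\gamma}[P]_2^{2/\gamma}$. Hence, for $k\ge l$ and any $\eta>0$,

$$E\,\Pi_{k,l}\le C\rho E\,\delta+CE\,\delta^{1/\gamma'}[P]_2^{2/\gamma}\le\eta[P]_2^2+C_\eta G\delta,\qquad G=\rho E+E^{\gamma'} .$$

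Let $k\to\infty$ in (3.10) and (3.11), with $\eta$ small. Since $[P-P_k]_2\to0$, we find

$$[P]_2^2\le C(D+G\delta),\qquad\liminf_k\Lambda_k\ge\tfrac c2[P]_2^2-CG\delta.\tag{3.15}$$

In particular,

$$\limsup_kR_k\le C(G+\sqrt D)\,\delta.\tag{3.16}$$

*Step 3: a bound uniform in $k$.* If $2\rho>s_k$, then (3.9) gives $|R_k|\le Ck\sqrt D\le C\rho^\gamma\sqrt D$.

Suppose now that $2\rho\le s_k$. Then $\delta_k=\langle\beta_k\rangle$, with $\beta_k(s)=H_k(s)-\rho^\gamma-\gamma\rho^{\gamma-1}(s-\rho)$. This function obeys (3.13) for $s\le s_k$, and $\beta_k(s)\ge c\,s_k^{\gamma-1}s$ for $s\ge s_k$. Therefore

$$|\langle P_k\rangle-\rho^\gamma|\le C\delta_k,\qquad[P_k]_2^2\le Ck\,\delta_k.\tag{3.17}$$

By (3.14), we also have $\delta-\delta_k\le\langle P\mathbf 1_{s>s_k}\rangle\le C[P]_2^2/k$. The first inequality in (3.15) then becomes

$$[P]_2^2\le C_1\big(D+G\delta_k+k^{-1}G\,[P]_2^2\big).$$

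If $2C_1G\le k$, we absorb the last term and use $[P_k]_2\le[P]_2$. Otherwise we use the second bound in (3.17). In both cases $[P_k]_2^2\le C(D+G\delta_k)$. With (3.9) and (3.17), this yields

$$R_k\le CD+C(G+\sqrt D)\,\delta_k .$$

*Step 4: conclusion.* Take $g=C(G+\sqrt D)$ with $C$ large, and $e_k=(R_k-g\delta_k)_+$. The bound on $e_k$ follows from Step 3, and its convergence from (3.16).

The functions $\rho\sqrt D$ and $\rho^2E$ are integrable, by (2.2) and (2.3). Finally, with $1/q=(2-\gamma')/\gamma'>0$,

$$\int_{\mathbb T^2}\rho E^{\gamma'}=\int_{\mathbb T^2}(\rho E)^{\gamma'-1}\rho^{2-\gamma'}E\le\|\rho E\|_1^{\gamma'-1}\|\rho\|_\gamma^{2-\gamma'}\|E\|_q\le C\|v\|_{H^1}^2 .$$

Thus $\rho g\in L^1(Q)$. ∎

*End of the proof of Theorem 3.* In [3] the defect is renormalized by $(\delta+h)^{1/\gamma}$. To absorb $g$ we use instead, for $h>0$,

$$\Phi(\rho,\delta)=\rho\log\Big(1+\frac{\delta}{h(1+\rho)^{\gamma+1}}\Big).$$

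Its gradient is bounded on $\{0\le\delta\le C_k\rho\}$, and

$$0\le\Phi_\delta\le\frac1{h(1+\rho)^\gamma},\qquad\delta\,\Phi_\delta\le\rho,\qquad|\Phi-\rho\Phi_\rho|\le(\gamma+1)\rho .$$

Lemma A.1 and (3.12) give, for a.e. $t$,

$$\int_{\mathbb T^2}\Phi(\rho,\delta_k)(t)\le C\iint_Q\rho\,\big(g+|\operatorname{div}U|\big)+\frac1h\iint_Q\frac{e_k}{(1+\rho)^\gamma}.$$

The last integrand is dominated by $C(D+\sqrt D)$, so its integral tends to zero as $k\to\infty$. By Fatou's lemma, $\int\Phi(\rho,\delta)(t)\le C$ with $C$ independent of $h$. Letting $h\to0$ shows that $\delta=0$ a.e. on $\{\rho>0\}$. It also vanishes on $\{\rho=0\}$.

Since $P$ is strictly convex, $\nu$ is a Dirac mass a.e. With Proposition 3.1, we get $\rho^n\to\rho$ in $L^q(Q)$ for $q<\gamma+1$. This identifies the pressure. Lemma 2.1 identifies the inertial terms, including the vertical transport, and the terms containing $\varepsilon_n$ are $O(\sqrt{\varepsilon_n})$. ∎

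## 4. Construction of approximate solutions

Choose smooth $\rho_0^\varepsilon>0$ converging to $\rho_0$ in $L^\gamma$. Set $m_0^\varepsilon=m_0\sqrt{\rho_0^\varepsilon/\rho_0}$, with the value zero where $\rho_0=0$. Then $m_0^\varepsilon\to m_0$ in $L^1$, and the initial energies $\mathcal E_0^\varepsilon$ converge to $\mathcal E_0$.

**Proposition 4.1.** *For every small $\varepsilon>0$ there is an $\varepsilon$-solution with data $(\rho_0^\varepsilon,m_0^\varepsilon)$. It satisfies (1.4) with $\mathcal E_0^\varepsilon$ on the right-hand side, and $\varepsilon\|\nabla\rho\|_{L^2(Q)}^2\le C$ with $C$ independent of $\varepsilon$.*

*Proof. Galerkin solutions.* For $v\in C([0,T];X_N)$, equation (3.1) has a unique positive solution, smooth in $x$. It depends in a locally Lipschitz way on $v$ and satisfies

$$\rho(t)\ge\inf\rho_0^\varepsilon\,\exp\Big(-\int_0^t\|\operatorname{div}U\|_\infty\Big).$$

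We require the regularized form of (1.3) for test functions with values in $X_N$. The mass matrix is invertible, so the usual contraction argument [10, Chapter 7] gives a local solution. The vertical transport is one more quadratic form on $X_N$, with coefficients linear in $\rho$, and does not affect that argument.

*Estimates.* With $\rho w=-\operatorname{div}(\rho V)$, equation (3.1) becomes

$$\partial_t\rho+\operatorname{div}(\rho v-\varepsilon\nabla\rho)+\partial_z(\rho w)=0,\qquad \rho w|_{z=0,1}=0 .$$

Testing with $v$ therefore gives

$$\frac d{dt}\int_\Omega\Big(\frac{\rho|v|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)+\mathfrak a(v,v)+\varepsilon\gamma\int_{\mathbb T^2}\rho^{\gamma-2}|\nabla\rho|^2=0.\tag{4.1}$$

The initial velocity is the $L^2(\rho_0^\varepsilon)$-orthogonal projection of $m_0^\varepsilon/\rho_0^\varepsilon$, so the initial energy is at most $\mathcal E_0^\varepsilon$. By (2.1), the bound (2.2) holds uniformly in $N$ and $\varepsilon$. All norms on $X_N$ are equivalent, so $\rho$ stays bounded below and $v$ stays bounded. The solution thus extends to $[0,T]$.

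Multiplying (3.1) by $\log\rho$ gives

$$\varepsilon\iint\frac{|\nabla\rho|^2}\rho\le C+\iint\rho\,|\operatorname{div}U|\le C .$$

Since $1\le\rho^{-1}+\rho^{\gamma-2}$, this and (4.1) bound $\varepsilon\iint|\nabla\rho|^2$.

*The limit $N\to\infty$.* At fixed $\varepsilon$, the Aubin–Lions–Simon lemma gives strong convergence of $\rho^N$ in $L^2(Q)$. Moreover $(\rho^N)^{\gamma/2}$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4(Q)$, so the pressure converges in $L^1$.

The inertial terms converge by Lemma 2.1. The term $\varepsilon v\otimes\nabla\rho$ converges because $v_i\partial_k\rho=\partial_k(\rho v_i)-\rho\,\partial_kv_i$. The union of the spaces $X_N$ is dense among $C^2$ fields vanishing on $\Gamma_D$, so the limit is an $\varepsilon$-solution. The estimates pass to the limit by lower semicontinuity. ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 1

Apply Theorem 3 to the solutions of Proposition 4.1 with $\varepsilon_n\to0$. The limit satisfies (1.2) and (1.3), and $\rho\in L^{\gamma+1}(Q)$. The kinetic and internal energies converge in $L^1(0,T)$ after integration over $\Omega$. The non-negative quadratic form $\mathfrak a$ is weakly lower semicontinuous. This gives (1.4). ∎

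### 5.2. Proof of Theorem 2

We use the relative energy method, see [11, 12]. Let $U_u,V_u,\omega$ be the mean, the primitive and the vertical velocity associated with $u$. Set $y=v-u$, $H=P/(\gamma-1)$, $\mathcal Lu=\mathcal A_zu+\partial_z(\kappa\partial_zu)$, and

$$\mathcal E=\int_\Omega\Big(\frac{\rho|y|^2}2+H(\rho)-H(\varrho)-H'(\varrho)(\rho-\varrho)\Big).$$

By (1.2), the first equation of (1.1) holds against test functions that depend on $z$, with $\rho w\in L^2_{t,z}H^{-1}_x$. We test it with $|u|^2/2-H'(\varrho)$, test (1.3) with $u$, and add (1.4). We then use

$$\partial_tu+u\cdot\nabla u+\omega\,\partial_zu=-\nabla H'(\varrho)+\varrho^{-1}\mathcal Lu .$$

This yields, for a.e. $t$,

$$
\begin{aligned}
\mathcal E(t)+\int_0^t\mathfrak a(y,y)\le-\int_0^t\!\!\int_\Omega\Big[&\rho\,y\cdot(y\cdot\nabla u)+\big(P(\rho)-P(\varrho)-P'(\varrho)(\rho-\varrho)\big)\operatorname{div}U_u\\
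&+\frac{\rho-\varrho}\varrho\,\mathcal Lu\cdot y+(\rho w-\rho\omega)\,y\cdot\partial_zu\Big].
\end{aligned}
$$

The last term is an $H^{-1}_x$–$H^1_x$ duality, and

$$\rho w-\rho\omega=-\operatorname{div}\big(\rho(V-V_u)+(\rho-\varrho)V_u\big)-(\rho-\varrho)\omega .$$

At each time, the spatial integral is therefore bounded by
$$C\mathcal E+C\big(\|\rho|y|_*\|_2+\|\rho-\varrho\|_2\big)\|y\|_{H^1}.$$
By (3.13), $\|\rho-\varrho\|_2^2\le C\mathcal E$. Splitting at $\rho=2\sup\varrho$ gives

$$\|\rho|y|_*\|_2\le C\mathcal E^{1/2}+C\mathcal E^{1/\gamma}\|y\|_{H^1}.$$

Using (2.1) and the boundedness of $\mathcal E$, we obtain

$$\mathcal E(t)+\frac12\int_0^t\mathfrak a(y,y)\le Y(t):=C\int_0^t\big(\mathcal E+\mathcal E^{1/\gamma}\mathfrak a(y,y)\big).$$

The function $Y$ is continuous and nondecreasing, with $Y(0)=0$. If $Y(t_0)=0$, then for $t>t_0$
$$Y(t)\le C(t-t_0)Y(t)+2C\,Y(t)^{1+1/\gamma},$$
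so $Y$ vanishes slightly beyond $t_0$. Hence $Y\equiv0$, and $(\rho,v)=(\varrho,u)$. ∎

## A. Appendix

### Functional analysis tools

We use the Aubin–Lions–Simon lemma [20] in the following form. Let $X\Subset Y\subset Z$ be Banach spaces. A sequence bounded in $L^2_tX$, with time derivatives bounded in $L^1_tZ$, is relatively compact in $L^2_tY$.

We also use the DiPerna–Lions commutator lemma [7]. If $f\in L^2(Q)$ and $U\in L^2_tH^1_x$, then $\operatorname{div}(f_\eta U)-(\operatorname{div}(fU))_\eta\to0$ in $L^1(Q)$ as the spatial mollification parameter $\eta$ tends to $0$.

**Lemma A.1.** *Let $U\in L^2_tH^1_x$, and let $\rho,\delta\in L^\infty_tL^2_x$ be non-negative. Assume that $\partial_t\rho+\operatorname{div}(\rho U)=0$ and that $\partial_t\delta+\operatorname{div}(\delta U)\le R\in L^1(Q)$ with zero initial value. Let $\Phi\in C^1$ have bounded gradient on a closed convex cone containing the values of $(\rho,\delta)$, with $\Phi_\delta\ge0$ and $\Phi(\cdot,0)=0$. Then, for a.e. $t$,*

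$$\int_{\mathbb T^2}\Phi(t)\le\int_0^t\!\!\int_{\mathbb T^2}\Big[\Phi_\delta R+(\Phi-\rho\Phi_\rho-\delta\Phi_\delta)\operatorname{div}U\Big].$$

*Proof.* Mollify both relations in $x$. As a function of time, $\delta_\eta$ is an absolutely continuous function minus a nondecreasing one, and $\delta_\eta(0+)=0$. Since $\Phi_\delta\ge0$, the chain rule gives the inequality for $(\rho_\eta,\delta_\eta)$, up to two commutators multiplied by bounded factors. These vanish as $\eta\to0$. ∎

### Fourier analysis tools

A multiplier of order $j$ is a Fourier multiplier on $\mathbb T^2$ that annihilates constants and whose symbol is smooth away from $0$ and homogeneous of degree $j$. We use the following classical facts, with constants that depend on finitely many derivatives of the symbol on the unit circle.

- A multiplier $R$ of order $0$ is bounded on $L^q$ for $1<q<\infty$.
- For smooth $h$, the commutator $[h,R]$ maps $H^{-1}$ to $L^2$.
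- A multiplier of order $-1$ maps $L^2$ to $H^1$. It also maps $L^1$ to $W^{\vartheta,q}$ for $1<q<2$ and $0<\vartheta<2/q-1$.

The next lemma is a variant of Tartar's commutation lemma [21].

**Lemma A.2.** *Let $R$ be of order $0$. Let $c^n\to0$ in $L^2_tH^{-1}_x$, with $c^n$ bounded in $L^{q_1}(Q)$ for some $q_1>2$.*

*(i) If $h\in L^\infty(Q)$, then $[h,R]c^n\to0$ in $L^q(Q)$ for $q<q_1$. If $c^n$ is also bounded in $L^\infty_tL^\gamma_x$, and $h\in L^a_tL^q_x$ with $1\le a<\infty$ and $1/q+1/\gamma=1/2$, then $[h,R]c^n\to0$ in $L^a_tL^2_x$.*

*(ii) Let $1<q'<q_1$, and let $|a^n|^q$ converge weakly in $L^1(Q)$. Then, almost everywhere,*

$$\big|\overline{a\,Rc}\big|\le\|R\|_{L^{q'}\to L^{q'}}\ \big(\overline{|a|^q}\big)^{1/q}\big(\overline{|c|^{q'}}\big)^{1/q'} .$$

*(iii) If the symbol of $R$ is real, even and at least $c_0$, then $\overline{c\,Rc}\ge c_0\,\overline{c^2}$ a.e.*

*Proof.* For smooth $h$, the commutator tends to zero in $L^2(Q)$, and (i) follows by interpolation. General $h$ are reached by approximation and Hölder's inequality.

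For a measurable set $F\subset Q$, part (i) gives

$$\iint_Fa^nRc^n=\iint_Q\mathbf 1_Fa^n\,R(\mathbf 1_Fc^n)+o(1).$$

Hölder's inequality gives (ii) in integrated form over $F$. Plancherel's theorem gives (iii) in integrated form, because the spatial means of $\mathbf 1_Fc^n$ tend to zero in $L^2(0,T)$. Shrinking $F$ to a Lebesgue point concludes the proof. ∎
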